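\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tp}{\tilde{\psi}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp conditions for multiscale expansions]{Sharp Conditions for Multiscale Expansions in Image Registration and Nonlinear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modin, Nachman and Rondi (Adv. Math. (2019)) constructed hierarchical expansions of diffeomorphisms for image registration. They proved convergence to an optimal registration, along subsequences, for exponentially growing parameters. We find the sharp growth condition. When the two penalties have the same exponent, the effective parameter need only tend to infinity, at any rate. For the convergence of the residual in the classical procedure we obtain a necessary and sufficient condition, in the form of a Wiener-type series. These results apply to nonlinear inverse problems as well. We then consider the full infinite composition. We show that no choice of parameters makes it converge to an optimal registration for all data, and that it can diverge for Sobolev metrics and exactly matching images. For Sobolev metrics, however, it converges after a generic initial deformation.
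\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tadmor, Nezzar and Vese \cite{TNV} decomposed an image into layers of increasingly fine scale by solving a sequence of regularized problems, each applied to the residual of the previous one. Modin, Nachman and Rondi \cite{MNR} carried this idea over to nonlinear inverse problems and, with composition in place of addition, to image registration.

Given images $I_0,I_1\in L^2(\Omega)$, the registration problem is
\begin{equation}\label{reg}
\min\{U(\psi):\ \psi\in G\},\qquad U(\psi)=\|I_0\circ\psi-I_1\|_{L^2(\Omega)}.
\end{equation}
Here $G$ is a group of diffeomorphisms with a left-invariant distance, recalled in Subsection~\ref{back}, and we write $|\psi|$ for the distance of $\psi$ from the identity $e$. A solution of \eqref{reg} with least $|\psi|$ is an \emph{optimal registration}. Fix exponents $\alpha,\beta,\gamma>0$ and parameters $\lambda_n>0$, $a_n\ge0$, for $n\geq 0$. \emph{Throughout the paper $a_n$ is nonincreasing and tends to $0$.} Starting from $\tp_{-1}=e$, one takes a solution $\psi_n$ of
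\begin{equation}\label{scheme}
\min_{\psi\in G}\Big(\lambda_n\big[U(\tp_{n-1}\circ\psi)^\alpha+a_n|\tp_{n-1}\circ\psi|^\gamma\big]+|\psi|^\beta\Big)
\end{equation}
and sets $\tp_n=\tp_{n-1}\circ\psi_n=\psi_0\circ\dots\circ\psi_n$. We call any such $\{\tp_n\}$ a \emph{multiscale sequence}. The procedure is called \emph{classical} if $a_n=0$ and \emph{tighter} if $a_n>0$. The main result of \cite{MNR} is the following.\footnote{Statements of \cite{MNR} are numbered as in its arXiv version.}

\begin{teo}[{\cite[Theorem 2.14]{MNR}}]\label{old}
Assume that $2^{-\beta n}\lambda_na_n\to+\infty$. Then $\{\tp_n\}$ is bounded if and only if \eqref{reg} has a solution, and in that case a subsequence converges weakly to an optimal registration.
\end{teo}

The convergence $U(\tp_n)\to\inf U$ is proved in \cite{MNR} under the assumption $\liminf_n2^{-\beta n}\lambda_n>0$, and both results have analogues for inverse problems.

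Later work has concentrated on linear or convex problems. Li, Resmerita and Vese \cite{LRV} obtained error estimates and stopping rules. Kindermann, Resmerita and Wolf \cite{KRW} gave rates for the residual under geometric growth of $\lambda_n$. Adapting an argument of \cite{TNV2}, they also showed that any $\lambda_n$ increasing to infinity makes the residual vanish for linear problems with exact data in a Hilbert space and a seminorm penalty. Rebegoldi and Rondi \cite{RR} proved that $\lambda_n\to+\infty$ suffices for the classical procedure when the fidelity term is convex and the penalty is a Hilbert norm. They also showed that the iterates of that procedure may diverge for a Banach norm. For general nonlinear problems, and for registration in particular, we know of no result that dispenses with exponential growth.

Our first aim is to find the growth that is really needed. Set
$$\kappa_n=\lambda_na_n.$$
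If $\gamma\ge\beta$, Theorem~\ref{old} holds as soon as $\kappa_n\to+\infty$. If $\gamma<\beta$ and $\kappa_n$ is monotone, one needs in addition the divergence of $\sum_n2^{(\gamma-\beta)n}\kappa_n$. Neither condition can be dropped (Theorems~\ref{main} and \ref{sharp}). For the residual of the classical procedure we characterize all admissible sequences $\lambda_n$ (Theorem~\ref{wiener}). For instance, when $\beta=2$ the threshold is $\lambda_n=\exp\sqrt n$, instead of $4^n$.

Our second aim is to decide whether passing to a subsequence is necessary, that is, whether the infinite composition $\psi_0\circ\psi_1\circ\cdots$ converges. An example in \cite[Appendix A]{MNR}, for a function on $\R^2$ and particular parameters, suggests that it may not. We prove that it can diverge for actual images and Sobolev metrics, for all parameters with $\kappa_n$ unbounded (Theorem~\ref{diverge}). We also prove that a generic initial deformation restores convergence (Theorem~\ref{generic}).

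The results are stated in Section~\ref{results}. The estimates, which use only the triangle inequality, are in Section~\ref{abstract}. They are applied to registration in Section~\ref{registration}, which also treats the infinite composition. Appendix~\ref{optimal} contains the examples showing that the growth conditions are sharp.

\section{Background and main results}\label{results}

\subsection{Diffeomorphic image registration}\label{back}

Let $\Omega\subset\R^N$ be open and nonempty. A Hilbert space $\cH$ of vector fields is \emph{admissible} if it embeds continuously in $C^1_0(\Omega,\R^N)$. The group $G=G_\cH$ consists of the time-one flows $\varphi^u$ of the fields $u\in L^2([0,1],\cH)$. We set
$$|\psi|=\min\{\|u\|_{L^2([0,1],\cH)}:\ \varphi^u=\psi\},\qquad d(\psi,\psi')=|\psi^{-1}\circ\psi'|.$$
Then $(G,d)$ is a complete metric space, see \cite[Chapter 8]{You}. We say that $\psi_m$ converges \emph{weakly} to $\psi$ if the derivatives of $\psi_m^{\pm1}$ are uniformly bounded and $\psi_m^{\pm1}\to\psi^{\pm1}$ uniformly on compact subsets of $\overline\Omega$. By the \emph{Sobolev case} we mean $\Omega=\R^N$ and $\cH=H^s(\R^N,\R^N)$, $s>N/2+1$, with its usual Fourier norm.

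We use the following facts from \cite[Section 5]{MNR}.
\begin{enumerate}[(P1)]
\item On bounded subsets of $G$ the derivatives of $\psi^{\pm1}$ are uniformly bounded. Bounded sequences have weakly convergent subsequences, and convergence in $d$ implies weak convergence.
\item Along weakly convergent sequences, $U$ is continuous and $|\cdot|$ is lower semicontinuous.
\item In the Sobolev case $G$ is a topological group, $G-e$ is open in $H^s$, and $d$ induces the $H^s$ topology. If $\psi_m\to\psi$ weakly and $|\psi_m|\to|\psi|$, then $d(\psi_m,\psi)\to0$.
\end{enumerate}
Property (P3) rests on the work of Bruveris and Vialard \cite{BV}. Its last assertion holds because optimal fields for $\psi_m$ converge, up to subsequences, weakly and with convergence of norms, hence strongly; see \cite[Theorem 5.6 and the proof of Theorem 5.12]{MNR}.

By (P1) and (P2), multiscale sequences exist, and so do optimal registrations whenever \eqref{reg} has a solution. We call $\hat G$ the set of optimal registrations, and we put $\delta_0=\inf_GU$.

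\subsection{The sharp condition for the tighter procedure}

Let $\underline\kappa_n=\inf_{m\ge n}\kappa_m$. Our hypothesis is
\begin{equation}\label{K}\tag{K}
\lim_n\kappa_n=+\infty\qquad\text{and}\qquad\sum_n2^{(\gamma-\beta)n}\underline\kappa_n=+\infty.
\end{equation}
If $\gamma\geq\beta$, the second requirement follows from the first. For all exponents, \eqref{K} is strictly weaker than the hypothesis of Theorem~\ref{old}.

\begin{teo}\label{main}
Let $\cH$ be admissible, let $I_0,I_1\in L^2(\Omega)$, and assume \eqref{K}. Then every multiscale sequence satisfies $U(\tp_n)\to\delta_0$, and it is bounded if and only if \eqref{reg} has a solution.

In that case, let $R$ be the value of $|\cdot|$ on $\hat G$. Every subsequence of $\{\tp_n\}$ has a further subsequence converging weakly to an element of $\hat G$. Moreover $|\tp_n|\to R$ and, for some $C$ independent of $n$,
\begin{equation}\label{rate}
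\frac{U(\tp_n)^\alpha-\delta_0^\alpha}{a_n}+|\tp_n|^\gamma\le R^\gamma+\frac C{\kappa_n}.
\end{equation}
In the Sobolev case we also have $\dist(\tp_n,\hat G)\to0$ with respect to $d$.
\end{teo}

For example, if $\gamma\geq\beta$ one may take $\lambda_n=n+1$ and $a_n=(n+1)^{-1/2}$.

\begin{teo}\label{sharp}
For every $\Omega$ and $\alpha,\beta,\gamma$ there is an admissible $\cH$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For any $\lambda_n,a_n$ with $\sup_n\kappa_n<+\infty$, there are images with a unique optimal registration, which is not a weak cluster point of any multiscale sequence.
\item Let $\gamma<\beta$, and let $\kappa_n>0$ satisfy $\sum_n2^{(\gamma-\beta)n}\kappa_n<+\infty$. Then there are $\lambda_n,a_n$ with $\lambda_na_n=\kappa_n$, and images for which \eqref{reg} has a solution, such that every multiscale sequence is unbounded.
\end{enumerate}
\end{teo}

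Thus a monotone positive sequence $\kappa_n$ guarantees the conclusions of Theorem~\ref{main} if and only if it satisfies \eqref{K}.

\subsection{Convergence of the residual and nonlinear inverse problems}

Let $\Lambda_n=\max_{j\le n}\lambda_j$. Define
$$S_n=\Lambda_n\quad\text{if }\beta\le1,\qquad S_n=\Big(\sum_{j=0}^n\lambda_j^{1/(\beta-1)}\Big)^{\beta-1}\quad\text{if }\beta>1,$$
and consider the condition
\begin{equation}\label{W}\tag{W}
\sum_{n\ge1}\frac{\Lambda_n-\Lambda_{n-1}}{S_{n-1}}=+\infty.
\end{equation}

\begin{teo}\label{wiener}
If \eqref{W} holds, then $U(\tp_n)\to\delta_0$ for every admissible $\cH$, all images and every multiscale sequence. If \eqref{W} fails and $a_n=0$, there are an admissible $\cH$ and images for which \eqref{reg} has a solution but every multiscale sequence satisfies $\lim_nU(\tp_n)>\delta_0$.
\end{teo}

\begin{oss}\label{Wrem}
Condition \eqref{W} implies $\sup_n\lambda_n=+\infty$. If $\beta\le1$ the converse holds, since the $n$th term of the series is at least $\log(\Lambda_n/\Lambda_{n-1})$.

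Let $\beta>1$. For $\lambda_n=\exp(n^\theta)$, $0<\theta<1$, the $n$th term is comparable to $n^{-(1-\theta)\beta}$. So \eqref{W} holds exactly when $\theta\ge1-1/\beta$. It also holds whenever $\limsup_n\lambda_n^{1/n}>1$, and hence under the assumption of \cite{MNR}. Indeed, if the series converges and $S_n\to+\infty$, Kronecker's lemma gives $\Lambda_n=o(S_{n-1})$, so that $S_n/S_{n-1}\to1$.
\end{oss}

The same conditions work in the Banach setting of \cite[Section 2]{MNR}. Let $E$ be a nonempty closed subset of a Banach space $X$, and let $\Phi:E\to[0,+\infty)$ be a continuous data misfit. Let $|\cdot|:X\to[0,+\infty]$ be even and subadditive, with $|0|=0$, and finite on a dense subset of $E$. Put $\tilde\sigma_{-1}=0$, and suppose that $\tilde\sigma_n$ minimizes
$$\lambda_n[\Phi(\sigma)^\alpha+a_n|\sigma|^\gamma]+|\sigma-\tilde\sigma_{n-1}|^\beta\quad\text{over }\sigma\in E.$$

\begin{cor}\label{banach}
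Under \eqref{W} or \eqref{K}, we have $\Phi(\tilde\sigma_n)\to\inf_E\Phi$. Assume \eqref{K}, that the sets $\{\sigma\in E:|\sigma|\le r\}$ are compact in $X$, and that $\Phi$ has a minimizer with $|\sigma|<+\infty$. Then $\dist_X(\tilde\sigma_n,\hat E)\to0$, where $\hat E$ is the set of minimizers of $\Phi$ with least $|\sigma|$.
\end{cor}

This covers the Calder\'on problem as formulated in \cite[Subsection 2.3]{MNR}. It also gives the $(BV,L^2)$ decomposition of \cite{TNV} for every $L^2$ image and every unbounded sequence $\lambda_n$.

\subsection{The infinite composition}

\begin{teo}\label{diverge}
Consider the Sobolev case with $N\ge2$, and any parameters with $\sup_n\kappa_n=+\infty$. There are bounded, compactly supported images, with $I_1=I_0\circ\psi$ for some $\psi\in G$, and a point $z\in\R^N$, such that $\tp_n(z)$ diverges for every bounded multiscale sequence. In particular, no multiscale sequence converges in $G$. If \eqref{K} holds, the factors $\psi_n$ do not even tend to $e$.
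\end{teo}

Together with Theorem~\ref{sharp}(i), this shows that no choice of exponents and parameters makes the infinite composition converge to an optimal registration for all solvable problems. The divergence is nevertheless exceptional.

\begin{teo}\label{generic}
Consider the Sobolev case, and let $I_0,I_1$ be any images for which \eqref{reg} has a solution. There is a dense $G_\delta$ set $\mathcal B\subset G$ such that, for $b\in\mathcal B$, the pair $(I_0\circ b,I_1)$ has a unique optimal registration. Under \eqref{K}, for every multiscale sequence of this pair, the full composition
$$b\circ\psi_0\circ\psi_1\circ\psi_2\circ\cdots$$
converges in the $H^s$ topology to a solution of the original problem \eqref{reg}.
\end{teo}

\begin{oss}
The examples in Theorems~\ref{sharp} and \ref{wiener} use a one-dimensional $\cH$. We do not prove that \eqref{K} or \eqref{W} is necessary within the Sobolev case. Also, for $\gamma<\beta$, condition \eqref{K} is exact as a condition on the monotone sequence $\kappa_n$ alone, and we do not determine what is needed for each individual sequence $a_n$.
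\end{oss}

\section{The general results in a metric setting}\label{abstract}

Let $(X,d)$ be a pseudometric space with a base point $o$, and write $|x|=d(x,o)$. Let $f:X\to[0,+\infty]$ satisfy $\inf f=0$. A \emph{multiscale sequence for $f$} starts from $x_{-1}=o$ and is such that $x_n$ solves
\begin{equation}\label{absscheme}
\min_{x\in X}\big(\lambda_nf(x)+\kappa_n|x|^\gamma+d(x,x_{n-1})^\beta\big).
\end{equation}
Problem \eqref{scheme} is the case $X=G$, $o=e$, $f=U^\alpha-\delta_0^\alpha$, $x_n=\tp_n$.

\begin{teo}\label{metric}
Let $\{x_n\}$ be a multiscale sequence for $f$.
\begin{enumerate}[\upshape(a)]
\item If \eqref{K} or \eqref{W} holds, then $f(x_n)\to0$.
\item If \eqref{K} holds and $f(\hat x)=0$, then $\{x_n\}$ is bounded and, for some $C$, we have $f(x_n)/a_n+|x_n|^\gamma\le|\hat x|^\gamma+C/\kappa_n$.
\end{enumerate}
\end{teo}

Put $u_n=f(x_n)+a_n|x_n|^\gamma$ and $d_n=d(x_n,x_{n-1})$. Comparing $x_n$ with $x_{n-1}$ in \eqref{absscheme} gives $d_n^\beta\le\lambda_n(u_{n-1}-u_n)$ for $n\ge1$. Hence $u_n$ is nonincreasing and
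\begin{equation}\label{energy}
\sum_nd_n^\beta/\lambda_n<+\infty.
\end{equation}
Comparing $x_n$ with an arbitrary $y\in X$ gives
\begin{equation}\label{compare}
\lambda_nu_n+d_n^\beta\le\lambda_nf(y)+\kappa_n|y|^\gamma+(|x_{n-1}|+|y|)^\beta.
\end{equation}
Suppose that $\varepsilon=\lim_nu_n>0$, and fix $y$ with $f(y)<\varepsilon/2$. For large $n$ we have $f(y)+a_n|y|^\gamma\le u_n/2$, and therefore
\begin{equation}\label{stuck}
\tfrac12\lambda_nu_n+d_n^\beta\le(|x_{n-1}|+|y|)^\beta.
\end{equation}
These comparisons are the starting point of \cite{MNR}, where they are used to show that $d(x_n,y)$ at most doubles at each step. We improve on this bound in two ways: through the term $\kappa_n|x_n|^\gamma$, and through \eqref{energy}.

\subsection{The tighter procedure}

\begin{lem}\label{scalar}
Assume \eqref{K}. Let $R>0$, and let $t_n\ge0$ satisfy, for all large $n$,
\begin{equation}\label{rec}
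\kappa_n(t_n^\gamma-R^\gamma)+|t_n-t_{n-1}|^\beta\le(t_{n-1}+R)^\beta.
\end{equation}
Then $\{t_n\}$ is bounded.
\end{lem}

\begin{proof}
We consider only large $n$. Let $D_n=t_n+R$. If $t_n\le R$, then $D_n\le2R$. Otherwise $|D_n-D_{n-1}|\le D_{n-1}$ by \eqref{rec}. In both cases $D_n\le2D_{n-1}$.

Let $L=\max\{1,(1+2^{1/\gamma})R\}$, $k_n=2^{-1-\gamma}\underline\kappa_n$ and $\delta=\beta-\gamma$. The sequence $k_n$ is nondecreasing and tends to infinity. If $D_n>L$, then $t_n^\gamma-R^\gamma\ge t_n^\gamma/2$ and $t_n\ge D_n/2$, so that
\begin{equation}\label{rec2}
k_nD_n^\gamma+|D_n-D_{n-1}|^\beta\le D_{n-1}^\beta.
\end{equation}
In particular,
\begin{equation}\label{up}
D_n>\max\{L,D_{n-1}\}\quad\text{implies}\quad k_n<\min\{D_{n-1}^\delta,D_n^\delta\}.
\end{equation}
If $\delta\le0$, it follows that $D_n\le\max\{L,D_{n-1}\}$ as soon as $k_n\ge1$, and we are done.

Let $\delta>0$. Choose $n_1$ such that the above holds, and $k_n\ge L^\delta$, for all $n\ge n_1$. Suppose that $D_{m-1}^\delta\le k_m$ for some $m\ge n_1$. Then $D_n^\delta\le k_m$ for all $n\geq m$, because at a first violation \eqref{up} would give $k_n<D_{n-1}^\delta\le k_m$.

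It remains to exclude that $D_{n-1}^\delta>k_n$ for all $n\ge n_1$. In that case $D_n>L$, so \eqref{rec2} holds for all these $n$. We claim that, for some $c>0$ independent of $n$,
\begin{equation}\label{loss}
2^\delta D_{n-1}^\delta-D_n^\delta\ge ck_n.
\end{equation}
If $D_n\le D_{n-1}$, the left-hand side is at least $(2^\delta-1)k_n$. Otherwise $r=D_n/D_{n-1}\in(1,2]$, and \eqref{rec2} gives
$$k_n\le D_{n-1}^\delta\big(1-(r-1)^\beta\big)\le CD_{n-1}^\delta(2^\delta-r^\delta).$$
The last step holds because $(1-(r-1)^\beta)/(2^\delta-r^\delta)$ is bounded on $[1,2)$. This proves \eqref{loss}. After multiplication by $2^{-\delta n}$, its left-hand side telescopes. Hence $\sum_n2^{-\delta n}k_n<+\infty$, contrary to \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{metric}} under \eqref{K}]
Note that $a_n>0$ for all $n$ and that $\lambda_n\to+\infty$. Let $t_n=|x_n|$. Then $d_n\ge|t_n-t_{n-1}|$ and $\lambda_nu_n\ge\kappa_nt_n^\gamma$.

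For (b), inequality \eqref{compare} with $y=\hat x$ implies \eqref{rec} with $R=|\hat x|+1$. So $t_n$ is bounded. Dividing \eqref{compare} by $\kappa_n$ gives the estimate.

For (a), suppose that $\varepsilon=\lim_n u_n>0$. Then \eqref{stuck} implies \eqref{rec} with $R=|y|+1$ and with $\kappa_n/2$ in place of $\kappa_n$. The sequence $\kappa_n/2$ also satisfies \eqref{K}, so $t_n$ is bounded. By \eqref{stuck}, $\lambda_n\varepsilon$ is bounded too, which is a contradiction.
\end{proof}

\subsection{Convergence of the residual}

Let $\beta>1$ and $\sup_n\lambda_n=+\infty$. We introduce the time scale
$$\tau_n=\lambda_n^{1/(\beta-1)},\qquad T_{-1}=0,\qquad T_n=\tau_0+\dots+\tau_n\to+\infty.$$
Define $m(T)=0$ on $(0,T_0)$, and $m(T)=\Lambda_n^{1/\beta}$ on $[T_{n-1},T_n)$ for $n\ge1$. Writing $m^\beta$ as the sum of its jumps and using $S_n=T_n^{\beta-1}$, we obtain
\begin{equation}\label{Wint}
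(\beta-1)\int_0^\infty\Big(\frac{m(T)}T\Big)^\beta\rmd T=1+\sum_{n\ge1}\frac{\Lambda_n-\Lambda_{n-1}}{S_{n-1}}.
\end{equation}
We shall use Hardy's inequalities \cite[Theorems 327 and 328]{HLP}. They state that the maps sending $g$ to $T^{-1}\int_0^Tg$ and to $\int_T^\infty g(r)r^{-1}\rmd r$ are bounded on $L^\beta(0,\infty)$.

\begin{proof}[Proof of Theorem~\textnormal{\ref{metric}(a)} under \eqref{W}]
Suppose that $\lim_n u_n>0$, and let $\ell_n=1+d_0+\dots+d_n$. This sequence is nondecreasing and $|x_n|\leq\ell_n$. So \eqref{stuck} provides a constant $C$ with
\begin{equation}\label{escape}
\Lambda_n\le C\ell_{n-1}^\beta\qquad\text{for all }n\ge1.
\end{equation}

If $\beta\le1$, the subadditivity of $t\mapsto t^\beta$ gives, for $n>k$,
$$\Lambda_n\le C\ell_k^\beta+C\Lambda_n\sum_{j>k}d_j^\beta/\lambda_j.$$
By \eqref{energy} we can fix $k$ so that the last term is at most $\Lambda_n/2$. Then $\Lambda_n$ is bounded, contrary to \eqref{W}.

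If $\beta>1$, let $\ell$ be the piecewise affine function with $\ell(0)=0$ and $\ell(T_n)=\ell_n$ for $n\geq0$. Since $\tau_n^{\beta-1}=\lambda_n$, we have
$$\int_0^\infty(\ell')^\beta=\ell_0^\beta/\lambda_0+\sum_{n\ge1}d_n^\beta/\lambda_n<+\infty.$$
By Hardy's inequality, $\ell(T)/T$ belongs to $L^\beta(0,\infty)$. By \eqref{escape}, $m^\beta\le C\ell^\beta$. Hence \eqref{Wint} is finite, again contrary to \eqref{W}.
\end{proof}

\section{The multiscale expansion for image registration}\label{registration}

\subsection{Convergence along subsequences}

\begin{proof}[Proof of Theorem~\textnormal{\ref{main}} and of the first part of Theorem~\textnormal{\ref{wiener}}]
Theorem~\ref{metric}(a) gives $U(\tp_n)\to\delta_0$ under either condition. If $\{\tp_n\}$ is bounded, it has a weak cluster point by (P1), and this point solves \eqref{reg} by (P2).

Conversely, assume \eqref{K} and let \eqref{reg} have a solution. Theorem~\ref{metric}(b), with $\hat x\in\hat G$, gives boundedness and \eqref{rate}. In particular $\limsup_n|\tp_n|\le R$. Every subsequence has a further subsequence converging weakly to some solution $\psi$, and along it
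$$R\le|\psi|\le\liminf|\tp_n|\le\limsup|\tp_n|\le R.$$
Thus $\psi\in\hat G$ and $|\tp_n|\to R$. In the Sobolev case the subsequence converges in $d$ by (P3).
\end{proof}

\begin{proof}[Proof of Corollary~\textnormal{\ref{banach}}]
Use the space $\{\sigma:|\sigma|<+\infty\}$ with the pseudometric $|\sigma-\sigma'|$. Let $f=\Phi^\alpha-\inf_E\Phi^\alpha$ on $E$, and $f=+\infty$ off $E$. Density and continuity give $\inf f=0$, so Theorem~\ref{metric} applies. The compactness assumption makes $|\cdot|$ lower semicontinuous on $E$. The preceding proof therefore goes through, with convergence in $X$ in place of weak convergence.
\end{proof}

\subsection{Divergence of the infinite composition}

We now prove Theorem~\ref{diverge}. Each image will consist of two textured balls, which can be paired in two ways. The texture is made of annular layers of rapidly decreasing contrast, which the procedure detects one at a time. We arrange that each new layer reverses which of the two pairings is cheaper.

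In this subsection $\|x\|$ is the Euclidean norm, $\mathbf e_i$ are the coordinate vectors, and we omit the sign $\circ$ between diffeomorphisms. Let $B$ be the closed unit ball, $p=3\mathbf e_1$, $q=3\mathbf e_2$ and $z=q+\mathbf e_2$. Let $\Gamma$ be the closed subgroup of those $\theta\in G$ that equal the identity outside $\frac12B$. For $\theta\in\Gamma$, $V\subset B$ and a sign $\sigma=\pm$, let $Z_\sigma(\theta,V)$ be the set of $\psi\in G$ such that
\begin{equation}\label{Z}
\psi(\sigma q+x)=p+\theta(x),\qquad\psi(-\sigma q+x)=-p+\theta^{-1}(x)\qquad\text{for all }x\in V.
\end{equation}
This set is closed under weak limits. If $\mathbf e_2\in V$, its elements satisfy
\begin{equation}\label{zval}
\psi(z)=\sigma p+\mathbf e_2.
\end{equation}
Let $\rho_\sigma(\theta,V)=\min\{|\psi|:\psi\in Z_\sigma(\theta,V)\}$. We omit $V$ from the notation when $V=B$.

\begin{lem}\label{rho}
The functions $\rho_\pm$ are finite and continuous on $\Gamma$, and $\rho_+(e)=\rho_-(e)$. Moreover $\rho_\sigma(\theta,B\setminus rB)\to\rho_\sigma(\theta)$ as $r\to0^+$.
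\end{lem}

\begin{proof}
Let $c(t)$ run from $\sigma q$ to $p$ along a circle of radius $3$ centred at the origin. Let $\zeta\in C_c^\infty$ equal $1$ near $B$ and be supported in $2B$. The flow of the field $c'(t)\big(\zeta(x-c(t))-\zeta(x+c(t))\big)$ produces an element of $Z_\sigma(e)$. Conjugation by the reflection $x_1\mapsto-x_1$ preserves $|\cdot|$ and exchanges $Z_+(e)$ with $Z_-(e)$. Hence $\rho_+(e)=\rho_-(e)$.

Write $\theta^{[c]}(x)=c+\theta(x-c)$, so that $|\theta^{[c]}|=|\theta|$. If $\psi\in Z_\sigma(\theta)$ and $\eta\in\Gamma$, then
$$\psi\,(\theta^{-1}\eta)^{[\sigma q]}\,(\theta\eta^{-1})^{[-\sigma q]}\in Z_\sigma(\eta).$$
So all these sets are nonempty, and the minima are attained by (P1) and (P2). We also obtain $|\rho_\sigma(\theta)-\rho_\sigma(\eta)|\le d(\theta,\eta)+d(\theta^{-1},\eta^{-1})$, which gives continuity.

Finally, $\rho_\sigma(\theta,B\setminus rB)\le\rho_\sigma(\theta)$. As $r\to0^+$, any weak cluster point of the corresponding minimizers satisfies \eqref{Z} for $x\ne0$, hence on all of $B$. The last assertion follows from (P2).
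\end{proof}

The next lemma says that a small perturbation can raise the cost by a definite amount, however small its support is.

\begin{lem}\label{raise}
Let $\theta\in\Gamma$ equal the identity near $0$, let $\sigma=\pm$, and let $\epsilon>0$. There is $\Delta=\Delta(\theta,\sigma,\epsilon)>0$ with the following property. For all $r>0$ and $\tau\in(0,\Delta)$ there is $\eta\in\Gamma$, equal to the identity outside a compact subset of $\{0<\|x\|<r\}$, such that
$$|\eta|\le\epsilon\qquad\text{and}\qquad\rho_\sigma(\theta\eta)=\rho_\sigma(\theta)+\tau.$$
\end{lem}

\begin{proof}
By (P3) there is $\epsilon'>0$ such that $\|w\|_{H^s}\le\epsilon'$ implies $e+w\in G$ and $|e+w|\le\epsilon$. We claim that there are $\Delta>0$ and $r_*\in(0,1/2)$ such that
$$\rho_\sigma(\theta(e+w))\ge\rho_\sigma(\theta)+\Delta$$
for every $w$ supported in $r_*B$ with $\|w\|_{H^s}=\epsilon'$.

If not, there are $w_m$ supported in $m^{-1}B$, with $\|w_m\|_{H^s}=\epsilon'$, and $\chi_m\in Z_\sigma(\theta(e+w_m))$, with $|\chi_m|\le\rho_\sigma(\theta)+1/m$. Along a subsequence $\chi_m$ converges weakly to some $\chi\in Z_\sigma(\theta)$. Since $|\chi|\ge\rho_\sigma(\theta)$, (P2) gives $|\chi_m|\to|\chi|$. By (P3), $\chi_m-\chi\to0$ in $H^s$. But $\theta$ is the identity near $0$, so for large $m$ we have $(\chi_m-\chi)(\sigma q+x)=w_m(x)$ on $B$. Multiplying by a fixed cutoff function we find $\|w_m\|_{H^s}\to0$, a contradiction.

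Now take a smooth $w$ with $\|w\|_{H^s}=\epsilon'$ and compact support in $\{0<\|x\|<\min(r,r_*)\}$. By Lemma~\ref{rho} and the intermediate value theorem, $\eta=e+tw$ works for some $t\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{diverge}}]
\emph{Step 1. The geometry.} Let $\sigma_k=(-1)^k$, $r_0=1$ and $\theta^0_\pm=e$. We construct radii $r_k$ and maps $\theta^k_\pm\in\Gamma$, equal to the identity near $0$. Put
$$V_k=B\setminus r_kB,\qquad R_k=\rho_{\sigma_k}(\theta^k_{\sigma_k}),\qquad g_k=\rho_{-\sigma_k}(\theta^k_{-\sigma_k})-R_k.$$
We shall maintain the inequalities
\begin{equation}\label{gap}
0\le g_k<\Delta(\theta^k_{\sigma_k},\sigma_k,2^{-k-1}).
\end{equation}
They hold for $k=0$, since $g_0=0$.

Given the objects of index $k$, set $\theta^{k+1}_{-\sigma_k}=\theta^k_{-\sigma_k}$ and $\theta^{k+1}_{\sigma_k}=\theta^k_{\sigma_k}\eta_{k+1}$. Here $\eta_{k+1}$ is given by Lemma~\ref{raise}, with $\epsilon=2^{-k-1}$, $r=r_k$ and $\tau$ slightly larger than $g_k$. Then $g_{k+1}=\tau-g_k>0$. The upper bound required of $g_{k+1}$ in \eqref{gap} does not depend on $\eta_{k+1}$, because $\sigma_{k+1}=-\sigma_k$. So \eqref{gap} holds for $k+1$ if $\tau$ is close enough to $g_k$.

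Next choose $r_{k+1}<r_k/2$ so small that $\eta_{k+1}$ is the identity near $r_{k+1}B$. By Lemma~\ref{rho} and $g_{k+1}>0$, we can take $r_{k+1}$ smaller still, so that the following inequality holds at index $k+1$:
\begin{equation}\label{favour}
\rho_{-\sigma_k}(\theta^k_{-\sigma_k},V_k)>R_k\qquad(k\ge1).
\end{equation}

Since $|\eta_k|\le2^{-k}$, the sequences $\theta^k_\pm$ converge in $G$ to maps $\theta_\pm\in\Gamma$. These maps preserve each annulus $A_k=V_k\setminus V_{k-1}$, and on each annulus one of them is the identity. So they commute. Moreover $\theta_\pm=\theta^k_\pm$ on $V_k$.

\smallskip
\emph{Step 2. The images.} Fix an injective Borel function $J_0:B\to(1,2)$. Let $c_1=1$ and $0<c_{k+1}\le c_k/2$; these contrasts will be chosen in Step 3. Let $J=c_kJ_0$ on $A_k$ and $J(0)=0$. Then $J$ is injective. For $x\in B$ set
$$I_0(p+\theta_+\theta_-(x))=I_0(-p+x)=I_1(q+\theta_-(x))=I_1(-q+\theta_+(x))=J(x),$$
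and let both images vanish elsewhere. Define $I_0^k$ and $I_1^k$ in the same way, with $J$ replaced by $0$ outside $V_k$, and let $U_k(\psi)=\|I_0^k\circ\psi-I_1^k\|_{L^2}$. We claim that
\begin{equation}\label{zeros}
\{U_k=0\}=Z_+(\theta_+^k,V_k)\cup Z_-(\theta_-^k,V_k),\qquad\{U=0\}=Z_+(\theta_+)\cup Z_-(\theta_-).
\end{equation}
The inclusions $\supset$ follow by substitution, using that $\theta_+$ and $\theta_-$ commute and that $\psi$ is bijective.

Conversely, let $U_k(\psi)=0$. Since $J$ is injective and positive on $V_k$, for almost every $x\in V_k$ both $\psi(q+\theta_-(x))$ and $\psi(-q+\theta_+(x))$ belong to the pair
$$\{p+\theta_+\theta_-(x),\ -p+x\}.$$
By continuity this holds for every $x\in V_k$. The two values are distinct because $\psi$ is injective. As $N\geq2$, the set $V_k$ is connected, so the way they are assigned does not depend on $x$. The two possible assignments say that $\psi\in Z_+(\theta_+^k,V_k)$ or that $\psi\in Z_-(\theta_-^k,V_k)$. The same argument on $B\setminus\{0\}$ applies to $U$. This proves \eqref{zeros}; in particular $\delta_0=0$ and it is attained.

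\smallskip
\emph{Step 3. The contrasts.} Suppose that $c_1,\dots,c_k$ have been chosen, so that $U_k$ is determined. There is $\mu_k\in(0,1)$ such that
\begin{equation}\label{side}
|\psi|\le R_k+\mu_k\ \text{ and }\ U_k(\psi)\le2\mu_k\qquad\text{imply}\qquad\sigma_k\,\psi(z)\cdot\mathbf e_1>1.
\end{equation}
Otherwise, by (P1) and (P2), there would be $\psi$ with $|\psi|\le R_k$, $U_k(\psi)=0$ and $\sigma_k\,\psi(z)\cdot\mathbf e_1\le1$. By \eqref{zeros} and \eqref{zval} it would belong to $Z_{-\sigma_k}(\theta^k_{-\sigma_k},V_k)$, contradicting \eqref{favour}.

Whatever the later contrasts are, the functions $I_i-I_i^k$ are bounded by $2c_{k+1}$ and supported in a fixed ball. By the derivative bounds in (P1), there is $C_k$, independent of the later contrasts, such that
$$|U(\psi)-U_k(\psi)|\le C_kc_{k+1}\qquad\text{whenever }|\psi|\le R_k+1.$$
Since $\sup_n\kappa_n=+\infty$ and $a_n\to0$, we can choose $n=n_k\geq k$ such that the number
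$$M_k=R_k^\gamma+\frac{1+(k+R_k)^\beta}{\kappa_n}$$
satisfies $M_k\le(R_k+\mu_k)^\gamma$ and $a_nM_k\le\mu_k^\alpha$. We then choose $c_{k+1}\le c_k/2$ with $C_kc_{k+1}\le\min\{\mu_k,\lambda_n^{-1/\alpha}\}$. This completes the definition of the images.

\smallskip
\emph{Step 4. Conclusion.} Let $\{\tp_n\}$ be a bounded multiscale sequence, let $k\ge\sup_n|\tp_n|$, and let $n=n_k$. Take $\chi\in Z_{\sigma_k}(\theta^k_{\sigma_k})$ with $|\chi|=R_k$. Then $U_k(\chi)=0$, so $\lambda_nU(\chi)^\alpha\le1$. By \eqref{compare} with $y=\chi$,
$$\lambda_nU(\tp_n)^\alpha+\kappa_n|\tp_n|^\gamma\le\kappa_nM_k.$$
Hence $|\tp_n|\le R_k+\mu_k$ and $U(\tp_n)\le\mu_k$, and so $U_k(\tp_n)\le2\mu_k$. By \eqref{side}, we have $(-1)^k\tp_{n_k}(z)\cdot\mathbf e_1>1$ for all large $k$. Thus $\tp_n(z)$ diverges.

Finally assume \eqref{K}. By Theorem~\ref{main}, \eqref{zeros} and \eqref{zval}, every multiscale sequence is bounded and $\tp_n(z)$ approaches the set $\{\pm p+\mathbf e_2\}$. It therefore jumps between neighbourhoods of these two points infinitely often. The maps $\tp_n$ are uniformly Lipschitz by (P1), and $\tp_n(z)=\tp_{n-1}(\psi_n(z))$. Hence $\psi_n(z)$ does not tend to $z$.
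\end{proof}

\subsection{Convergence for a generic initial deformation}

The argument below is the one behind Stechkin's theorem on the generic uniqueness of nearest points \cite{Ste}; see \cite{Zam} for spaces whose geodesics do not branch. A related dense uniqueness result, for Karcher means of diffeomorphisms, is in \cite{BV}.

We need the following facts in the Sobolev case. Inversion carries $d$ to the distance of the right-invariant $H^s$ metric \cite[Remark 2.10]{MNR}. This is a smooth strong Riemannian metric \cite{BEK}, and any two points of $G$ are joined by a minimizing geodesic \cite{BV}. In a strong Riemannian manifold, a piecewise smooth minimizing curve of unit speed solves the geodesic equation \cite[Chapter VIII]{Lang}. It is therefore determined by any initial arc.

\begin{proof}[Proof of Theorem~\textnormal{\ref{generic}}]
Let $Z$ be the set of solutions of \eqref{reg}. The solutions for the pair $(I_0\circ b,I_1)$ form the set $b^{-1}Z$. The optimal ones form the set $b^{-1}P(b)$, where $P(b)\neq\emptyset$ is the set of points of $Z$ nearest to $b$. Let $\mathcal B$ be the set of $b$ for which $P(b)$ is a single point.

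Suppose that $b_m\to b$ and $\chi_m\in P(b_m)$. Then $|b^{-1}\chi_m|\to\dist(b,Z)$. By (P1)--(P3), applied to $b^{-1}\chi_m$, a subsequence of $\chi_m$ converges in $d$ to a point of $P(b)$. It follows that each set $\{b:\operatorname{diam}P(b)<1/j\}$ is open. So $\mathcal B$ is a $G_\delta$ set.

Clearly $Z\subset\mathcal B$. Let $b\notin Z$ and $\chi\in P(b)$, and let $c:[0,l]\to G$ be a unit-speed minimizing geodesic from $b$ to $\chi$. For $0<t<l$ and $\chi'\in P(c(t))$ we have
$$l\le d(b,\chi')\le t+d(c(t),\chi')\le t+d(c(t),\chi)=l.$$
Thus $c|_{[0,t]}$, followed by a minimizing geodesic from $c(t)$ to $\chi'$, is a minimizing curve of length $l$. It shares an initial arc with $c$, so it equals $c$, and $\chi'=\chi$. Hence $c(t)\in\mathcal B$ for $0<t<l$, and $\mathcal B$ is dense.

If $P(b)=\{\chi\}$, Theorem~\ref{main} gives $d(b\circ\tp_n,\chi)=d(\tp_n,b^{-1}\circ\chi)\to0$. By (P3), this is convergence in $H^s$.
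\end{proof}

\appendix

\section{Optimality of the growth conditions}\label{optimal}

\subsection{Reduction to the real line}

We first show that every bounded Lipschitz function on $\R$ arises from a registration problem.

\begin{lem}\label{realize}
For every $\Omega$ there are an admissible $\cH$ and an isometry $t\mapsto\varphi_t$ of $\R$ onto $G_\cH$, with $\varphi_0=e$, having the following property. For every $\alpha>0$ and every bounded Lipschitz $f:\R\to[0,+\infty)$ there are bounded, compactly supported images and a constant $c>0$ such that
$$U(\varphi_t)^\alpha=c+f(t)\qquad\text{for all }t\in\R.$$
\end{lem}

\begin{proof}
Write $x=(x_1,x')$. After a translation, there are $l>0$, a cube $Q\subset\R^{N-1}$ and a cutoff function $\zeta$, equal to $1$ on $Q$, with $[0,2l]\times\operatorname{supp}\zeta\subset\Omega$. If $N=1$, we omit $Q$ and $\zeta$. Let $\phi\in C^\infty(\R)$ be positive on $(0,l)$ and zero elsewhere, with $|\phi'|\le1/2$. Define
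$$v(x)=\zeta(x')\big(\phi(x_1)+\phi(x_1-l)\big)\mathbf e_1.$$
Let $\cH=\R v$, normalized by $\|v\|_\cH=1$, and let $\varphi_t$ be the flow of $v$. The time-one flow of the field $h(t)v$ is $\varphi_{\int_0^1h}$. Hence $t\mapsto\varphi_t$ is an isometry onto $G_\cH$.

Let $\xi:\R\to(0,l)$ solve $\xi'=\phi(\xi)$. We parametrize the two boxes $(0,l)\times Q$ and $(l,2l)\times Q$ by $(\xi(y),x')$ and $(l+\xi(y),x')$. On both, $\varphi_t$ acts by $y\mapsto y+t$. Functions of $y$ are integrated with the weight $w=|Q|\xi'$. This weight is integrable. Since $|w'/w|\le1/2$, it satisfies $w(y)\ge w(0)\rme^{-|y|/2}$.

Let $F$ be bounded and Lipschitz, and put $P=F-F'$. Then
$$\int_0^\infty\rme^{-y}P(y+t)\rmd y=F(t).$$
Let $A>\|P\|_\infty$. On the first box set
$$I_0=\frac{P(y)}{\sqrt A},\qquad I_1=-\frac{\sqrt A\,\rme^{-y}}{2w(y)}\,\mathbf 1_{\{y>0\}}.$$
On the second box set $I_0=\sqrt{A-P(y)^2/A}$ and $I_1=0$. Both images vanish elsewhere. When we expand $U(\varphi_t)^2$, the terms quadratic in $P$ cancel, and we obtain
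$$U(\varphi_t)^2=F(t)+C_wA,\qquad C_w=\int_\R w+\frac14\int_0^\infty\frac{\rme^{-2y}}{w(y)}\rmd y.$$
Now take $F=(c+f)^{2/\alpha}-c^{2/\alpha}$ and $A=c^{2/\alpha}/C_w$. As $c\to+\infty$ we have $\|P\|_\infty=O(c^{2/\alpha-1})$, so $A>\|P\|_\infty$ for large $c$. Then $U(\varphi_t)^2=(c+f(t))^{2/\alpha}$.
\end{proof}

For these images, the multiscale sequences are exactly the sequences $\varphi_{x_n}$, where $x_n$ solves \eqref{absscheme} with $X=\R$ and $o=0$. Weak convergence of $\varphi_{t_m}$ to $\varphi_t$ forces $t_m\to t$. It is therefore enough to construct bounded Lipschitz functions $f$ on $\R$ with $\min f=0$. The examples below also apply in the Banach setting, with $X=E=\R$.

\subsection{The tighter procedure}

\begin{proof}[Proof of Theorem~\textnormal{\ref{sharp}(i)}]
Choose $\epsilon\in(0,1/4)$ so small that
\begin{equation}\label{eps}
(\tfrac32-\epsilon)^\beta-(\tfrac12+\epsilon)^\beta>\big((1+\epsilon)^\gamma-(1-\epsilon)^\gamma\big)\sup_n\kappa_n.
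\end{equation}
Choose $\eta>0$ with $\lambda_0\eta<(1-\epsilon)^\beta-2^{-\beta}$, and $A$ so large that
$$A(\tfrac12-x)>a_0\big|2^{-\gamma}-|x|^\gamma\big|+\lambda_0^{-1}\big|2^{-\beta}-|x|^\beta\big|\qquad\text{for }-1+\epsilon\le x<\tfrac12.$$
Let $f\ge0$ be bounded and Lipschitz, vanish exactly at $-1$ and $1+\epsilon$, and equal $\eta+A(\frac12-x)$ on $[-1+\epsilon,\frac12]$. The only optimal solution is $-1$.

We show by induction that $x_n\in[\frac12,1+\epsilon]$ for all $n\geq0$. In \eqref{absscheme}, a point $x>1+\epsilon$ costs more than $1+\epsilon$. A point $x\in[-1+\epsilon,\frac12)$ costs more than $\frac12$, by the choice of $A$. A point $x<-1+\epsilon$ costs more than $\frac12$ if $n=0$, by the choice of $\eta$. If $n\ge1$, it costs more than $1+\epsilon$, by \eqref{eps}. So $-1$ is not a cluster point of $\{x_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{sharp}(ii)}]
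Let $\delta=\beta-\gamma$ and $\epsilon_n=c\,2^{-\delta n}\kappa_n$, where $c$ is such that $\sum_n\epsilon_n=1/4$. For $R>0$ define
$$D_{-1}=R,\qquad D_n=2(1-\epsilon_n)D_{n-1},\qquad t_n=D_n-R.$$
Then $t_{-1}=0$, the sequence $t_n$ increases to infinity, and $D_{n-1}\ge2^{n-1}R$. Since $t_n-t_{n-1}=(1-2\epsilon_n)D_{n-1}$, we have
$$D_{n-1}^\beta-(t_n-t_{n-1})^\beta\ge2\min\{1,\beta\}\epsilon_nD_{n-1}^\beta\ge2c\min\{1,\beta\}(R/2)^\delta\kappa_nD_{n-1}^\gamma.$$
Fix $R$ so large that the right-hand side exceeds $\kappa_n(2D_{n-1})^\gamma$, and hence $\kappa_nt_n^\gamma$.

Let $H_n(x,y)=\kappa_n|x|^\gamma+|x-y|^\beta$ and $W_n=\{-R\}\cup[t_{n+1},+\infty)$. We have just shown that $H_n(t_n,t_{n-1})<H_n(-R,t_{n-1})$. Also $H_n(\cdot,t_{n-1})$ is strictly increasing on $[t_n,+\infty)$. By continuity and monotonicity, there is a decreasing sequence $\omega_n\in(0,1)$ such that
\begin{equation}\label{margin}
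H_n(t_n,y)+\omega_n<H_n(x,y)\quad\text{if }|y-t_{n-1}|\le\omega_n\text{ and }\dist(x,W_n)\le\omega_n.
\end{equation}

Let $\eta_{-1}=1$. Inductively, choose $\lambda_n$ so large that
$$\lambda_n\min\{\omega_{n+1},\eta_{n-1}\}>\omega_n+\max_{|y-t_{n-1}|\le\omega_n}H_n(t_n,y),$$
and so that $a_n=\kappa_n/\lambda_n$ is at most $a_{n-1}/2$ when $n\geq1$. Then set $\eta_n=\min\{\eta_{n-1},\omega_n/\lambda_n\}$. The function
$$f(x)=\min\Big\{1,\ |x+R|,\ \inf_{j\ge0}\big(\eta_j+|x-t_j|\big)\Big\}$$
is bounded and Lipschitz, and it vanishes exactly at $-R$.

Suppose that $|x_{n-1}-t_{n-1}|\le\omega_n$, which is true for $n=0$. Comparing $x_n$ with $t_n$ gives
$$\lambda_nf(x_n)+H_n(x_n,x_{n-1})\le\omega_n+H_n(t_n,x_{n-1}).$$
By \eqref{margin}, $\dist(x_n,W_n)>\omega_n$. By the choice of $\lambda_n$, $f(x_n)<\min\{\omega_{n+1},\eta_{n-1}\}$. The second fact places $x_n$ within $\omega_{n+1}$ of $-R$ or of some $t_j$ with $j\ge n$. The first fact leaves only $t_n$. By induction $|x_n-t_n|\le\omega_{n+1}$ for all $n$, so $x_n\to+\infty$.
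\end{proof}

\subsection{The classical procedure}

\begin{proof}[Proof of the second part of Theorem~\textnormal{\ref{wiener}}]
If $\lambda_n$ is bounded, take $R>0$ with $R^\beta>\sup_n\lambda_n$ and $f(x)=\min\{1,|x+R+1|\}$. Then $x_n=0$ and $f(x_n)=1$ for all $n$.

By Remark~\ref{Wrem}, it remains to treat the case in which $\beta>1$, $\lambda_n$ is unbounded and \eqref{Wint} is finite. Let
$$y(T)=\int_T^\infty\frac{m(r)}{r^2}\rmd r.$$
This function is positive and nonincreasing, and it belongs to $L^\beta(0,\infty)$ by Hardy's inequality. As $m$ is nondecreasing, $Ty(T)\ge m(T)$. Put $t_n=\int_0^{T_n}y$, so that $t_{-1}=0$, and put $y_n=(t_n-t_{n-1})/\tau_n$. The numbers $y_n$ are positive and nonincreasing. By Jensen's inequality, $\sum_n\tau_ny_n^\beta<+\infty$. Moreover
\begin{equation}\label{ahead}
t_{n-1}\ge T_{n-1}\,y(T_{n-1})\ge\Lambda_n^{1/\beta}\qquad\text{for }n\ge1,
\end{equation}
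so $t_n\to+\infty$.

Define $h$ on $[0,+\infty)$ by $h'=-\beta y_n^{\beta-1}$ on $(t_{n-1},t_n)$ and $h(+\infty)=0$. This is possible because $\int_0^\infty|h'|=\beta\sum_n\tau_ny_n^\beta$ is finite. The function $h$ is bounded, Lipschitz and convex. Since
$$\beta(t_n-t_{n-1})^{\beta-1}=\lambda_n\beta y_n^{\beta-1},$$
the point $t_n$ is the unique minimizer of the strictly convex function $\lambda_nh(x)+|x-t_{n-1}|^\beta$ on $[0,+\infty)$.

By \eqref{ahead} and $h(+\infty)=0$, we can fix $R>0$ such that
\begin{equation}\label{far}
\lambda_n\big(\tfrac12+h(t_{n-1})\big)\le(t_{n-1}+R)^\beta\qquad\text{for all }n\ge0.
\end{equation}
Let $f=\frac12+h$ on $[0,+\infty)$, and $f(x)=f(0)\min\{1,|x+R+1|\}$ for $x<0$. Suppose that $x_{n-1}=t_{n-1}$. In \eqref{absscheme}, points of $[-R,0)$ cost more than $0$. Points $x<-R$ cost more than $t_{n-1}$, by \eqref{far}. Hence $x_n=t_n$. By induction $f(x_n)\ge1/2$ for all $n$, while $f(-R-1)=0$.
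\end{proof}

\begin{thebibliography}{99}

\bibitem{BEK}
M.~Bauer, J.~Escher and B.~Kolev,
\emph{Local and global well-posedness of the fractional order EPDiff equation on $\R^d$},
J. Differential Equations \textbf{258} (2015) 2010--2053.

\bibitem{BV}
M.~Bruveris and F.-X.~Vialard,
\emph{On completeness of groups of diffeomorphisms},
J. Eur. Math. Soc. \textbf{19} (2017) 1507--1544.

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya,
\emph{Inequalities}, second edition, Cambridge University Press, 1952.

\bibitem{KRW}
S.~Kindermann, E.~Resmerita and T.~Wolf,
\emph{Multiscale hierarchical decomposition methods for ill-posed problems},
Inverse Problems \textbf{39} (2023) 125013.

\bibitem{Lang}
S.~Lang,
\emph{Fundamentals of Differential Geometry}, Springer, New York, 1999.

\bibitem{LRV}
W.~Li, E.~Resmerita and L.~A.~Vese,
\emph{Multiscale hierarchical image decomposition and refinements: qualitative and quantitative results},
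SIAM J. Imaging Sci. \textbf{14} (2021) 844--877.

\bibitem{MNR}
K.~Modin, A.~Nachman and L.~Rondi,
\emph{A multiscale theory for image registration and nonlinear inverse problems},
Adv. Math. \textbf{346} (2019) 1009--1066; arXiv:1803.01790.

\bibitem{RR}
S.~Rebegoldi and L.~Rondi,
\emph{On the optimality of convergence conditions for multiscale decompositions in imaging and inverse problems},
arXiv:2503.00827 (2025).

\bibitem{Ste}
S.~B.~Stechkin,
\emph{Approximation properties of sets in normed linear spaces} (in Russian),
Rev. Math. Pures Appl. \textbf{8} (1963) 5--18.

\bibitem{TNV}
E.~Tadmor, S.~Nezzar and L.~Vese,
\emph{A multiscale image representation using hierarchical $(BV,L^2)$ decompositions},
Multiscale Model. Simul. \textbf{2} (2004) 554--579.

\bibitem{TNV2}
E.~Tadmor, S.~Nezzar and L.~Vese,
\emph{Multiscale hierarchical decomposition of images with applications to deblurring, denoising and segmentation},
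Commun. Math. Sci. \textbf{6} (2008) 281--307.

\bibitem{You}
L.~Younes,
\emph{Shapes and Diffeomorphisms}, Springer, Berlin, 2010.

\bibitem{Zam}
T.~Zamfirescu,
\emph{On the cut locus in Alexandrov spaces and applications to convex surfaces},
Pacific J. Math. \textbf{217} (2004) 375--386.

\end{thebibliography}
\end{document}
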